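\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\W}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\D}{\mathsf D}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{\Large\bf Sharp propagation of chaos for mean-field BSDEs\\ beyond first-order cancellation}
\author{Claude}
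\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We study the path laws of $m$ out of $n$ particles in a mean-field forward-backward system. Gao, Hu and Wen bounded their squared Wasserstein distance to the limit by $Cm^2/n^2$ when the decoupling field has a finite-dimensional structure and satisfies a first-order cancellation condition. We remove the finite-dimensional structure and show that cancellation is necessary and sufficient for the joint forward-backward law: without it, the exact order is $m/n$. For the backward components taken separately, we replace cancellation by a tangency condition, which holds for nondegenerate decoupling fields. The optimal order in $L^2(0,T)$ is then $(m^2/n^2)\log(en/m)$, and the logarithm cannot be removed. With the logarithm squared, the bound holds in the uniform norm and for elliptic diffusion coefficients depending on the state and the measure. We also obtain the optimal weak rate $m/n$ for path functionals.

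\medskip
\noindent{\bf Key words:} propagation of chaos; mean-field BSDE; Wasserstein distance; multiscale transport; master equation.

\medskip
\noindent{\bf 2020 Mathematics Subject Classification:} Primary 60H10; Secondary 60K35, 49Q22.

\section{Introduction}

The empirical measure of $n$ weakly interacting particles fluctuates on the scale $n^{-1/2}$. In a forward system with constant nondegenerate noise, this fluctuation enters only the drift, and the law of $m$ particles is within squared Wasserstein distance $Cm^2/n^2$ of its limit \cite{La,AL}. In a backward system it enters the values and the martingale integrands directly. Gao, Hu and Wen \cite{GHW} recovered the rate $m^2/n^2$ by assuming that this direct effect vanishes at first order. This paper examines what happens when it does not.

\subsection{The particle system and its limit}

Let $\omega^i=(X_0^i,W^i)$ be independent copies of $(X_0,W)$, where $W$ is a $d$-dimensional Brownian motion independent of $X_0$. For $1\le i\le n$, consider the $\R^d\times\R^k$-valued system
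\begin{align*}
X^i_t&=X^i_0+\int_0^tb(s,X^i_s,\theta^n_s)\,ds+\int_0^t\sigma(s,X^i_s,\theta^n_s)\,dW^i_s,\\
Y^i_t&=h(X^i_T,\theta^n_T)+\int_t^Tf(s,X^i_s,\theta^n_s,Y^i_s,\mu^n_s,Z^{i,i}_s,\nu^n_s)\,ds-\sum_{j=1}^n\int_t^TZ^{i,j}_s\,dW^j_s,
\end{align*}
where $\theta^n,\mu^n,\nu^n$ are the empirical measures of $(X^i)$, $(Y^i)$, $(Z^{i,i})$. The limit $(X,Y,Z)$ solves the same equations with one Brownian motion and with $\theta_s=\PP_{X_s}$, $\PP_{Y_s}$, $\PP_{Z_s}$ in place of the empirical measures. Its copy driven by $\omega^i$ is denoted by $(\bar X^i,\bar Y^i,\bar Z^i)$.

For $1\le m\le n$, put $\ell=\log(en/m)$ and
\[
\D_\infty(Y)=\W^2_{2,\|\cdot\|_\infty}\big(\PP_{(Y^1,\dots,Y^m)},\PP_Y^{\otimes m}\big),\qquad
\D_2(Y)=\W^2_{2,L^2}\big(\PP_{(Y^1,\dots,Y^m)},\PP_Y^{\otimes m}\big),
\]
with the Euclidean norm across particles. We use the same notation for $X$ and for the diagonal integrands. Let $\D(X,Y,Z)$ be the corresponding quantity for $(X^i,Y^i,Z^{i,i})_{i\le m}$, with the norm
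\begin{equation}\label{norm}
\big(\|\mathbf x\|_\infty^2+\|\mathbf y\|_\infty^2+\|\mathbf z\|_{L^2}^2\big)^{1/2}.
\end{equation}

\subsection{Main results and method}

Let $U$ be the decoupling field, so that $Y_t=U(t,X_t,\theta_t)$. Theorem 4.8 of \cite{GHW} gives $\D(X,Y,Z)\le Cm^2/n^2$ for a constant invertible $\sigma$. It assumes that $U$ depends on the measure through finitely many statistics with closed dynamics, and that $U$ is stationary in these statistics along the limit. The intrinsic form of the last condition is
\begin{equation}\label{C}
D_\mu U(t,x,\theta_t)(v)=0\qquad\text{for all }t,x,v.\tag{C}
\end{equation}

\paragraph{The joint law.} Theorem~\ref{joint} needs neither finitely many statistics nor closed dynamics, and allows an elliptic $\sigma(t,x)$. It gives the dichotomy
\[
\D(X,Y,Z)\le C\frac{m^2}{n^2}\quad\text{if \eqref{C} holds},\qquad\qquad \D(X,Y,Z)\asymp\frac mn\quad\text{if \eqref{C} fails}.
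\]

\paragraph{The backward components without cancellation.} The laws of $Y$ and $Z$ can converge much faster than the joint law. This happens when the first-order effect of the measure can be reproduced by moving the state variable. We call this \emph{tangency}. For smooth data it holds for $Y$ as soon as $D_xU$ is uniformly surjective. Under tangency and a mild condition on $X_0$, Theorem~\ref{main} gives, for constant invertible $\sigma$,
\[
\D_2(Y)\le C\frac{m^2}{n^2}\log\frac{en}m,\qquad \D_2(Z)\le C\frac{m^2}{n^2}\log\frac{en}m .
\]
Example~\ref{exlog} attains both bounds. Hence the rate $m^2/n^2$ is false without cancellation, even for nondegenerate smooth fields. Example~\ref{exfold} shows that without tangency a power of $n$ can be lost.

With $\ell^2$ in place of $\ell$, the bounds hold for every smooth elliptic $\sigma(t,x,\mu)$, and in the uniform norm for $X$ and $Y$. Here a gap remains: in the uniform norm we show only that the optimal factor lies between $\ell$ and $\ell^2$.

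\paragraph{Weak estimates.} Theorem~\ref{weak} bounds the error for $C^{1,1}$ path functionals by $Cm/n$, without ellipticity, cancellation or tangency. This is optimal in both $m$ and $n$. Theorem 5.12 of \cite{GHW} gives $C_m/n$ for time marginals, under weaker smoothness and moment assumptions.

\paragraph{The method.} We first replace the fluctuation of the empirical measure by a centered process $\xi$ independent of the $m$ tagged particles. Under tangency, these particles become a Lipschitz image of limiting diffusions with a forcing term that is linear in $\xi$. The forcing is as rough as Brownian motion, so Girsanov's theorem does not apply to it. We therefore switch it on one dyadic frequency at a time. For each particle, the frequency $2^j$ has amplitude $n^{-1/2}2^{-j/2}$, while the frequencies up to $2^j$ change the joint density by $(m/n)^{1/2}2^{j/2}$. Since $\xi$ is centered, only the product of these two quantities survives, and each frequency costs $m/n$ in transport distance. About $\ell$ frequencies matter, and they are almost orthogonal in $L^2$.

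\subsection{Related literature}

Rates for backward particle systems were obtained by coupling in \cite{BDLP,LT}. The closest work is \cite{GHW}, whose comparison with the decoupling field (Lemma~\ref{ghw}) is our starting point. For forward systems, the rate $m^2/n^2$ is due to Lacker \cite{La} for pairwise drifts and to Arnese and Lacker \cite{AL} for smooth nonlinear drifts. Grass, Guillin and Poquet \cite{GGP} allow a small pairwise interaction in the diffusion coefficient and bound the entropy of time marginals on the torus. Theorem~\ref{main}(a) treats path laws and needs no smallness, but it requires more smoothness and loses the factor $\ell^2$. Weak rates for functionals of the empirical measure are proved in \cite{CST}.

Several of our tools are classical. Conditioning on the untagged particles is a form of the cavity method, and weighted Sobolev spaces for fluctuations go back at least to \cite{FM}. Lemma~\ref{peyre} is Peyre's inequality \cite{Pe} on path space. That matching moments improves a Wasserstein bound is familiar from Gaussian smoothing \cite{CNW}. Dyadic couplings originate in \cite{KMT}; see \cite{AJK,CG} for path-space Wasserstein bounds for Euler schemes.

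\paragraph{Organization of the paper.} Section~\ref{s2} states the assumptions, and Section~\ref{s3} proves the first-order expansion. Sections~\ref{s4}, \ref{s5} and \ref{s6} treat the joint law, the separate components and the weak error. Three auxiliary lemmas are proved in the appendix.

\section{Preliminaries}\label{s2}

Put $\eps=n^{-1/2}$, and let $\|\cdot\|_p$ be the $L^p(\Omega)$ norm. Constants never depend on $m$, $n$, particle indices or frequency indices. For a process $R$ we write
\[
R=O(\delta)\ \text{ if }\ \big\|\sup\nolimits_t|R_t|\big\|_p\le C_p\delta,\qquad
R=O_*(\delta)\ \text{ if }\ \sup\nolimits_t\|R_t\|_p\le C_p\delta,
\]
for all $2\le p<\infty$. The same symbols are used for random variables. For a function $F(t,x,\mu)$, set $F^0(t,x)=F(t,x,\theta_t)$. The Lions derivative is $D_\mu$, and $H_Z=D_xU\,\sigma$. The following assumption is in force throughout.

\begin{assumption}\label{A1}
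\begin{enumerate}[(i)]
\item The coefficients are deterministic, and $X_0$ has moments of all orders. Uniformly in $t$, the functions $b,\sigma$ are Lipschitz in $x$ and $\W_1$-Lipschitz in $\mu$. The functions $\sigma$ and $b(\cdot,0,\delta_0)$ are bounded.
\item The functions $f,h$ satisfy \cite[Assumption 1]{GHW} with $p=q=2$. That is, $f$ is continuous and one-sided Lipschitz in $y$, both functions are Lipschitz in the other state and measure variables (for $\W_2$), and $\sup_{|y|\le M}|f(\cdot,0,\delta_0,y,\delta_0,0,\delta_0)|\in L^1(0,T)$ for all $M$.
\item The master equation
\begin{multline*}
\partial_tU+D_xU\,b+\tfrac12\operatorname{Tr}(\sigma\sigma^\top D_x^2U)
+\int\Big[D_\mu U(v)\,b(t,v,\mu)+\tfrac12\operatorname{Tr}\big(\sigma\sigma^\top(t,v,\mu)D_vD_\mu U(v)\big)\Big]\mu(dv)\\
+f\big(t,x,\mu,U,U(t,\cdot,\mu)_\#\mu,H_Z,H_Z(t,\cdot,\mu)_\#\mu\big)=0,\qquad U(T,\cdot)=h,
\end{multline*}
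has a classical solution. The functions $U,\partial_tU$ are continuous with linear growth, and $D_xU$, $D_x^2U$, $D_\mu U$, $D_vD_\mu U$, $D_xD_\mu U=D_\mu D_xU$, $D_\mu^2U$ are continuous and bounded.
\end{enumerate}
\end{assumption}

We use two known results.

\begin{lemma}[{\cite[Remark 5.3 and Lemma 5.8]{GHW}}]\label{ghw}
We have $Y_t=U^0(t,X_t)$, $Z_t=H_Z^0(t,X_t)$, and
\[
\E\Big[\sup_t|Y^i_t-U(t,X^i_t,\theta^n_t)|^2+\int_0^T\sum_j|Z^{i,j}_t-\widetilde Z^{i,j}_t|^2dt\Big]\le\frac C{n^2},
\]
where $\widetilde Z^{i,j}_t=\mathbf 1_{\{i=j\}}H_Z(t,X^i_t,\theta^n_t)+n^{-1}D_\mu U(t,X^i_t,\theta^n_t)(X^j_t)\,\sigma(t,X^j_t,\theta^n_t)$.
\end{lemma}

In particular, $Z^{i,i}$ is within $C/n$ of $H_Z(t,X^i_t,\theta^n_t)$ in $L^2(dt\otimes d\PP)$.

\begin{lemma}[{\cite[Corollary 2.4 and Remark 2.7]{AL}; see \cite[Remark 4.6]{GHW}}]\label{al}
Suppose that $\sigma$ is a constant invertible matrix, that $\PP_{X_0}$ satisfies a $T_1$ inequality, and that the mixed spatial and Lions derivatives of $b$ of orders $1$ to $6$ are bounded and Lipschitz, uniformly in $t$. Then
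\begin{equation}\label{F}
\D_\infty(X)\le Cm^2/n^2\qquad\text{for all }1\le m\le n.\tag{F}
\end{equation}
\end{lemma}

\begin{definition}
A \emph{statistic} is a map $\phi\in C^{1,2}([0,T]\times\R^d;\HH)$, with $\HH$ a separable Hilbert space, such that $\phi,\partial_t\phi,D\phi,D^2\phi$ have polynomial growth in $x$, uniformly in $t$. For $\mu$ with moments of all orders, put $\Delta_t(\mu)=\int\phi(t,\cdot)\,d(\mu-\theta_t)$. A function $F$ is \emph{$\phi$-regular} if there are uniformly bounded linear maps $A_F(t,x)$ on $\HH$, measurable in $(t,x)$, such that
\[
|F(t,x,\mu)-F^0(t,x)-A_F(t,x)\Delta_t(\mu)|\le C|\Delta_t(\mu)|^2 .
\]
\end{definition}

\begin{assumption}\label{A2}
For some statistic $\phi$, the functions $U$ and $D_xU$ are $\phi$-regular, and
$|D_\mu U(t,x,\mu)(v)-D_\mu U(t,x,\theta_t)(v)|\le C|\Delta_t(\mu)|$.
\end{assumption}

\begin{assumption}\label{A3}
There is a time-independent statistic $\phi\in C^3$, with $D^3\phi$ of polynomial growth, such that each $F\in\{b,\sigma,U,H_Z\}$ is $\phi$-regular. The maps $D_xF^0$ and $A_F$ are bounded and Lipschitz in $x$, uniformly in $t$, and $A_U$ is continuous.
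\end{assumption}

Assumption~\ref{A2} is used in Section~\ref{s4}, and Assumption~\ref{A3} in Sections~\ref{s5} and \ref{s6}. Neither imposes any structure on smooth functions, as the next lemma shows.

\begin{lemma}\label{smooth}
Let $r=\lfloor d/2\rfloor+4$. There is a statistic $\phi$ of the type required in Assumption~\ref{A3}, depending only on $d$, with the following property. Suppose that $F$ has two linear functional derivatives and that
\[
\partial_v^\alpha\frac{\delta F}{\delta m}(t,x,\mu,v),\qquad \partial_v^\alpha\partial_{v'}^{\alpha'}\frac{\delta^2F}{\delta m^2}(t,x,\mu,v,v'),\qquad 1\le|\alpha|,|\alpha'|\le r,
\]
are continuous and bounded. Then $F$ is $\phi$-regular, $A_F$ is continuous, and $|D_\mu F(t,x,\mu)(v)-D_\mu F(t,x,\theta_t)(v)|\le C|\Delta_t(\mu)|$. If the functions $\partial_v^\alpha\frac{\delta F}{\delta m}$ are uniformly Lipschitz in $x$ or H\"older in $t$ along $\mu=\theta_t$, then so is $A_F$.
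\end{lemma}

\section{First-order expansion of the particle system}\label{s3}

Fix a statistic $\phi$ and write $\Delta^n_t=\Delta_t(\theta^n_t)$. Let $\mathcal E=\sigma(\omega^{m+1},\dots,\omega^n)$ and
\[
\xi_t=\E[\Delta^n_t\mid\mathcal E]-\E\Delta^n_t .
\]
This process is centered and independent of $\omega^1,\dots,\omega^m$. In stochastic integrals against $W^1,\dots,W^m$, we include $\mathcal E$ in the initial $\sigma$-field. We write $\E_\xi$ for conditional expectation given $\omega^1,\dots,\omega^m$.

\begin{lemma}\label{resample}
We have
\[
\Delta^n-\E\Delta^n=O(\eps),\qquad\xi=O(\eps),\qquad\Delta^n-\E\Delta^n-\xi=O(\sqrt m\,\eps^2),\qquad\|\xi_t-\xi_s\|_p\le C_p\eps|t-s|^{1/2}.
\]
\end{lemma}

\begin{proof}
Let a prime denote the system in which $\omega^l$ is replaced by an independent copy. All particles are $O(1)$, with increments of size $|t-s|^{1/2}$ in $L^p$. Since $\W_1(\theta^n_t,\theta'^n_t)\le n^{-1}\sum_j|X^j_t-X'^j_t|$, the Burkholder--Davis--Gundy (BDG) and Gronwall inequalities give, for $j\ne l$,
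\begin{equation}\label{stab}
X^j-X'^j=O(1/n),\qquad \|(X^j-X'^j)_t-(X^j-X'^j)_s\|_p\le C_p|t-s|^{1/2}/n .
\end{equation}
The map $D\phi$ is Lipschitz in $x$ and $\frac12$-H\"older in $t$, with constants of polynomial growth. For the latter, compare $D\phi$ with difference quotients of step $|t-s|^{1/2}$. Apply the mean value formula to $\phi(t,X^j_t)-\phi(t,X'^j_t)$ for $j\neq l$, and note that particle $l$ has weight $1/n$. It follows that $\Delta^n-\Delta'^n$ also satisfies both estimates in \eqref{stab}.

Let $G$ be an $\HH$-valued function of $\omega^1,\dots,\omega^n$, and reveal $\omega^1,\dots,\omega^m$ one at a time after $\mathcal E$. The $l$-th martingale difference is a conditional expectation of $G-G'$. Burkholder's inequality therefore yields
\begin{equation}\label{ES}
\|G-\E[G\mid\mathcal E]\|_p\le C_p\sqrt m\,\max_l\|G-G'\|_p .
\end{equation}
Apply this to $\Delta^n_0$ and to $\Delta^n_t-\Delta^n_s$. Kolmogorov's criterion gives the third estimate, and the case $m=n$ gives the first. The bounds on $\xi$ follow from the case $m=n$ by Jensen's inequality.
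\end{proof}

Under Assumption~\ref{A3}, define $\zeta^i$, for $i\le m$, by $\zeta^i_0=0$ and
\[
d\zeta^i_t=\big(D_xb^0\,\zeta^i_t+A_b\,\xi_t\big)dt+\big(D_x\sigma^0\,\zeta^i_t+A_\sigma\,\xi_t\big)dW^i_t,
\]
where the coefficients are evaluated at $(t,\bar X^i_t)$. By linearity, $\zeta^i=O(\eps)$ and $\E_\xi\zeta^i=0$.

\begin{proposition}\label{expand}
Under Assumption~\ref{A3}, for $i\le m$ and for $H$ equal to $x$, $U$ or $H_Z$,
\[
H(t,X^i_t,\theta^n_t)=H^0(t,\bar X^i_t)+D_xH^0(t,\bar X^i_t)\zeta^i_t+A_H(t,\bar X^i_t)\xi_t+O(\sqrt m\,\eps^2),
\]
where $A_H=0$ for $H=x$.
\end{proposition}

\begin{proof}
Each $F$ in Assumption~\ref{A3} satisfies
\begin{equation}\label{taylor}
|F(t,x+y,\mu)-F^0(t,x)-D_xF^0(t,x)y-A_F(t,x)\Delta_t(\mu)|\le C\big(|y|^2+|\Delta_t(\mu)|^2\big).
\end{equation}
By exchangeability, $\E\Delta^n_t=\E[\phi(X^1_t)-\phi(\bar X^1_t)]$, so $|\E\Delta^n_t|\le C\|X^1_t-\bar X^1_t\|_2\le C$. Lemma~\ref{resample} then gives
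\[
\big\||\Delta^n_t|+|\Delta^n_t|^2\big\|_p\le C_p\big(\eps+\|X^1_t-\bar X^1_t\|_2\big).
\]
The regularity of $b,\sigma$ and Gronwall's inequality yield $X^i-\bar X^i=O(\eps)$, and hence $\Delta^n=O(\eps)$.

By \eqref{taylor}, the process $e^i=X^i-\bar X^i-\zeta^i$ solves the equation of $\zeta^i$ with $\xi$ replaced by $\Delta^n-\xi$, up to errors $O(\eps^2)$ in the coefficients. Therefore
\begin{equation}\label{err}
\big\|\sup_{s\le t}|e^i_s|\big\|_p^2\le C_p\Big(m\eps^4+\int_0^t|\E\Delta^n_s|^2ds\Big).
\end{equation}
Take $m=1$. Since $\E[D\phi(\bar X^1_t)\zeta^1_t]=0$, Taylor's formula gives $|\E\Delta^n_t|\le C(\|e^1_t\|_2+\eps^2)$. With \eqref{err} and Gronwall's inequality, this shows that $|\E\Delta^n_t|\le C\eps^2$. Consequently, for every $m$, both $\Delta^n-\xi$ and $e^i$ are $O(\sqrt m\,\eps^2)$. Now apply \eqref{taylor} to $H$.
\end{proof}

\section{Sharp propagation of chaos for the joint law}\label{s4}

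The lower bound is of Cram\'er--Rao type and needs no additional smoothness.

\begin{lemma}\label{CR}
Suppose that $\sigma$ has a bounded inverse and that \eqref{C} fails. Then, for some $t>0$,
\[
\liminf_{n\to\infty}\sqrt n\,\big\|U(t,X^1_t,\theta^n_t)-U^0(t,X^1_t)\big\|_2>0 .
\]
\end{lemma}

\begin{proof}
By continuity, there are $t>0$ and a component of $U$, still denoted by $U$, such that $c(x,v)=D_\mu U(t,x,\theta_t)(v)^\top$ is not identically zero. By ellipticity, $\theta_t$ has full support, so $I=\iint|c|^2d\theta_t\,d\theta_t>0$.

Let $0<\delta<\min(t,1)$. Put $c^1=0$ and $c^j=c(X^1_{t-\delta},X^j_{t-\delta})$ for $j\ge2$. Let $X'$ be the forward system with the extra drift $\eps c^j$ acting on particle $j$ during $[t-\delta,t]$. On this interval $X'^j-X^j=O(\eps\delta)$, and hence
\[
X'^j_t-X^j_t=\eps\delta c^j+O(\eps\delta^{3/2}).
\]
Set $u(\mathbf x)=U(t,x^1,\mu_{\mathbf x})-U^0(t,x^1)$, where $\mu_{\mathbf x}$ is the empirical measure of $\mathbf x\in(\R^d)^n$. Then $|D_{x^1}u|\le C$ and $D_{x^j}u=n^{-1}D_\mu U(t,x^1,\mu_{\mathbf x})(x^j)$ for $j\ge2$. The mean value formula, qualitative propagation of chaos and bounded convergence give
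\[
\liminf_n\sqrt n\,\E\big[u(X'_t)-u(X_t)\big]\ge\delta\,\E\big[c(\bar X^1_t,\bar X^2_t)\cdot c(\bar X^1_{t-\delta},\bar X^2_{t-\delta})\big]-C\delta^{3/2},
\]
where $X_t,X'_t$ denote the $n$-particle configurations. The expectation on the right tends to $I$ as $\delta\to0$, so the right side is positive for small $\delta$.

On the other hand, $\sum_j|\eps c^j|^2\le C$. By Girsanov's theorem, the law of $X'$ has a density $\varrho$ with respect to that of the original system, and $\E\varrho^2\le C$. Thus $|\E[u(X'_t)-u(X_t)]|\le C\|u(X_t)\|_2$.
\end{proof}

\begin{theorem}\label{joint}
Let Assumption~\ref{A2} and the forward estimate \eqref{F} hold. Suppose that $\sigma=\sigma(t,x)$ has a bounded inverse.
\begin{enumerate}[(a)]
\item If \eqref{C} holds, then for all $1\le m\le n$,
\[
\D(X,Y,Z)\le C\frac{m^2}{n^2},\qquad\E\int_0^T\sum_{j\ne i}|Z^{i,j}_t|^2dt\le\frac C{n^2}.
\]
\item If \eqref{C} fails, there are $c>0$ and $n_0$ such that $cm/n\le\D(X,Y,Z)\le Cm/n$ for all $n\ge n_0$ and $1\le m\le n$.
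\end{enumerate}
\end{theorem}

\begin{proof}
Use an optimal coupling in \eqref{F} with $m=1$. The polynomial growth of $D\phi$ gives $|\E\Delta^n_t|\le C/n$, so $\Delta^n=O(\eps)$ by Lemma~\ref{resample}. Hence, for $H\in\{U,D_xU\}$,
\begin{equation}\label{HH}
H(t,X^i_t,\theta^n_t)-H^0(t,X^i_t)=A_H(t,X^i_t)\Delta^n_t+O(\eps^2)=O(\eps).
\end{equation}
The map $x\mapsto(x_t,U^0(t,x_t),H^0_Z(t,x_t))_t$, applied to each particle, is Lipschitz from the uniform norm to \eqref{norm}. Together with Lemma~\ref{ghw}, this gives $\D(X,Y,Z)\le C(\D_\infty(X)+m/n)$, which is the upper bound in (b).

Now assume \eqref{C}. Then $D_\mu H(t,x,\theta_t)=0$ for both choices of $H$, because $D_\mu D_xU=D_xD_\mu U$. Let $\eta\sim\theta_t$, $\eta'\sim\mu$, and let $E$ be an independent event of probability $s$. With $\eta_r=\eta+r\mathbf 1_E(\eta'-\eta)$,
\[
H\big(t,x,(1-s)\theta_t+s\mu\big)-H^0(t,x)=s\int_0^1\E\big[D_\mu H(t,x,\PP_{\eta_r})(\eta+r(\eta'-\eta))\,(\eta'-\eta)\big]dr .
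\]
The right side is $o(s)$ by dominated convergence, so $A_H(t,x)\Delta_t(\mu)=0$ for all $\mu$. The left side of \eqref{HH} is therefore $O(\eps^2)$, and $\D(X,Y,Z)\le C(\D_\infty(X)+m/n^2)$. Moreover, Assumption~\ref{A2} gives $|\widetilde Z^{i,j}_t|\le C|\Delta^n_t|/n$ for $j\ne i$. With Lemma~\ref{ghw}, this proves (a).

Finally, suppose that \eqref{C} fails, and take $t$ from Lemma~\ref{CR}. The map $(\mathbf x,\mathbf y,\mathbf z)\mapsto(y^i_t-U^0(t,x^i_t))_{i\le m}$ is Lipschitz and vanishes almost surely under the limiting law. Hence
\[
\D(X,Y,Z)\ge cm\,\|Y^1_t-U^0(t,X^1_t)\|_2^2 .
\]
By Lemmas~\ref{ghw} and \ref{CR}, the right side is at least $c'm/n$ for large $n$.
\end{proof}

\begin{remark}
In \cite[Assumption 4]{GHW}, $U=G(t,x,\int\phi_U(t,\cdot)d\mu)$ with $\phi_U$ finite-dimensional. Conditions (i) and (iii) there imply Assumption~\ref{A2} with $\phi=\phi_U$, and condition (ii) implies \eqref{C}. By Lemma~\ref{al}, part (a) thus contains the sharp rate of \cite[Theorem 4.8]{GHW}. (We read the uniformity in $t$ assumed there as including a bound on $b(\cdot,0,\delta_0)$.) Their closure conditions (iv) and (v) are not needed. Theorem~\ref{main}(a) gives a second sufficient condition for \eqref{F}, which requires neither a constant $\sigma$ nor a $T_1$ inequality.
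\end{remark}

\section{Sharp propagation of chaos without cancellation}\label{s5}

Throughout this section, Assumption~\ref{A3} holds and $\sigma^0$ has a bounded inverse. We begin with two general lemmas.

\begin{lemma}\label{peyre}
Let $V,V',v$ be continuous $\R^N$-valued processes with square-integrable suprema. Suppose that
\[
\E\varphi(V')-\E\varphi(V)=\E[D\varphi(V)\,v]
\]
for every smooth compactly supported function $\varphi$ of finitely many time values. Then, for the uniform norm and for the $L^2$ norm, $\W_{2,\|\cdot\|}(\PP_{V'},\PP_V)\le2(\E\|v\|^2)^{1/2}$.
\end{lemma}

Put $\tau_j=T2^{-j}$. For a path $y$, define
\[
o_j(y,t)=2^{j/2}\sup_{|u-t|\le4\tau_j}|y_u-y_t|,\qquad[y]_J=\sup_t\Big(\sum_{j=0}^Jo_j(y,t)^2\Big)^{1/2}.
\]

\begin{lemma}\label{osc}
Let $dy=\beta\,dt+\gamma\,dW$ be a Hilbert-valued It\^o process, driven by a Brownian motion of any dimension. If $\beta=O_*(\delta)$ and the Hilbert--Schmidt norm of $\gamma$ is $O(\delta)$, then $[y]_J=O(\delta\sqrt{J+1})$.
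\end{lemma}

This lemma applies to $\Delta^n-\E\Delta^n$ with $\delta=\eps$. Indeed, its diffusion coefficient has squared norm $n^{-2}\sum_j|D\phi(X^j_t)\sigma(t,X^j_t,\theta^n_t)|^2=O(\eps^2)$. Its drift is the centered empirical average of $D\phi\,b+\frac12\operatorname{Tr}(\sigma\sigma^\top D^2\phi)$, which is $O_*(\eps)$ by \eqref{stab} and by \eqref{ES} with $m=n$. Since $[\cdot]_J$ is a seminorm, Jensen's inequality gives
\begin{equation}\label{xiJ}
[\xi]_J=O(\eps\sqrt{J+1}).
\end{equation}

We now omit the particle index in statements that hold for each $i\le m$. For a continuous adapted process $\kappa$, let $V=\cS\kappa$ and $y=\cL\kappa$ solve
\begin{align*}
V_t&=X_0+\int_0^tb^0(s,V_s)\,ds+\int_0^t\sigma^0(s,V_s)\,dW_s+\kappa_t,\\
y_t&=\int_0^tD_xb^0(s,\bar X_s)y_s\,ds+\int_0^tD_x\sigma^0(s,\bar X_s)y_s\,dW_s+\kappa_t .
\end{align*}
The BDG and Gronwall inequalities give
\begin{equation}\label{SL}
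\begin{aligned}
\kappa-\kappa'=O_*(\delta)&\ \Longrightarrow\ \cS\kappa-\cS\kappa'=\kappa-\kappa'+O(\delta),\\
\kappa=O_*(\delta)&\ \Longrightarrow\ \cL\kappa=\kappa+O(\delta),\\
\kappa=O(\delta)&\ \Longrightarrow\ \cS\kappa=\bar X+\cL\kappa+O(\delta^2).
\end{aligned}
\end{equation}
The next proposition is the main estimate of the paper. Of the process $\xi$, it uses only independence, centering, the bounds on $\xi$ in Lemma~\ref{resample}, and \eqref{xiJ}.

\begin{proposition}\label{core}
Let $B,a,\alpha$ be bounded operator-valued functions of $(t,x)$ that are Lipschitz in $x$, and let $B$ be $\frac12$-H\"older in $t$. Set
\begin{equation}\label{K}
K_t=B(t,\bar X_t)\xi_t+\int_0^ta(s,\bar X_s)\xi_s\,ds+\int_0^t\alpha(s,\bar X_s)\xi_s\,dW_s,
\end{equation}
and suppose that $K_0=0$. Let $\pi$ be the law of $(\cS K^i)_{i\le m}$. Then:
\begin{enumerate}[(i)]
\item $\W_{2,\|\cdot\|_\infty}(\pi,\PP_X^{\otimes m})\le C\ell\,m/n$;
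\item $\W_{2,L^2}(\pi,\PP_X^{\otimes m})\le C\sqrt\ell\,m/n$ if $\sigma^0$ does not depend on $x$;
\item $\W_{2,\|\cdot\|_\infty}(\pi,\PP_X^{\otimes m})\le Cm/n$ if $B=0$ and $\alpha=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: Frequency decomposition.} We have $o_j(B\xi,t)\le C\|\xi\|_\infty(1+o_j(\bar X,t))+Co_j(\xi,t)$. Apply Lemma~\ref{osc} to $\bar X$ and to the integrals in \eqref{K}, and use \eqref{xiJ}. Together with Lemma~\ref{resample}, this gives
\[
\E_\xi K=0,\qquad\|K_t-K_s\|_p\le C_p\eps|t-s|^{1/2},\qquad[K]_J=O(\eps\sqrt{J+1}).
\]
Extend $K$ by zero to negative times, and let $M_jy(t)=\tau_j^{-1}\int_{t-\tau_j}^ty_u\,du$. Define
\[
\psi_0=M_0,\quad F_0=(2-M_0)K,\qquad\psi_j=M_j-M_{j-1},\quad F_j=(2-M_j-M_{j-1})K\quad(j\ge1).
\]
For $j\geq1$ we have $\psi_jF_j=(1-M_{j-1})^2K-(1-M_j)^2K$. Hence
\[
K=\sum_{j=0}^J\psi_jF_j+(1-M_J)^2K .
\]
The process $F_j$ is adapted, and it is an average of increments of $K$ over times at most $2\tau_j$. Thus
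\begin{equation}\label{Fj}
\E_\xi F_j=0,\qquad F_j=O_*(\eps2^{-j/2}),\qquad F_j=O(\eps2^{-j/2}\sqrt{j+1}).
\end{equation}
The same bounds, with $j=J$, hold for $(1-M_J)^2K$.

In case (i), choose $J\ge0$ with $2^J\le n/(m\ell)<2^{J+1}$. In case (ii), choose it with $2^J\le n/m<2^{J+1}$. In both cases $J+1\le C\ell$. Let $G_j(t)$ be the projection of $F_j(t)$ onto the centered ball of radius
\[
r_j=m^{-1/2}\,2^{-j}\,2^{-(J-j)/4},
\]
and put $\kappa_j=\psi_jG_j$. From $|F_j-G_j|\le|F_j|^4r_j^{-3}$ and \eqref{Fj}, we get
\begin{equation}\label{clip}
F_j-G_j=
\begin{cases}O\big(\sqrt m\,\eps^2\ell\,2^{-(J-j)/4}\big)&\text{in case (i)},\\
O_*\big(\sqrt m\,\eps^2\,2^{-(J-j)/4}\big)&\text{in case (ii)}.\end{cases}
\end{equation}
So $K-\sum_{j\le J}\kappa_j$ is $O(\sqrt m\,\eps^2\ell)$ in case (i) and $O_*(\sqrt m\,\eps^2)$ in case (ii). By \eqref{SL}, we may replace $K$ by $\sum_{j\le J}\kappa_j$ at an admissible cost for the $m$ particles.

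\medskip
\emph{Step 2: Switching on one frequency.} Fix $j\le J$ and $s\in[0,1]$. Put $\kappa=\sum_{l<j}\kappa_l+s\kappa_j$, $V=\cS\kappa$ and $y=\partial_sV$. The derivative $\dot\kappa_l(t)$ is $2^l$ times a bounded linear combination of at most three present and past values of $G_l$. Hence $|\dot\kappa|\le Cm^{-1/2}$ surely, and by \eqref{Fj},
\begin{equation}\label{kap}
\kappa=O(\eps),\qquad\dot\kappa=O_*(\eps2^{j/2}),\qquad\dot\kappa=O(\eps2^{j/2}\sqrt{j+1}).
\end{equation}
For each particle, let $\widehat W=W+\int_0^\cdot\sigma^0(t,V_t)^{-1}\dot\kappa_t\,dt$. Let $\QQ$ be the Girsanov measure under which $\widehat W^1,\dots,\widehat W^m$ are independent Brownian motions, and let $\varrho=d\PP/d\QQ$.

Since $\sum_i|\dot\kappa^i|^2\le C$, all moments of $\varrho^{\pm1}$ are bounded. The symbols $O$ and $O_*$ therefore have the same meaning under $\PP$ and $\QQ$. The BDG inequality and \eqref{kap} give
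\begin{equation}\label{rho}
\varrho-1=O(\sqrt m\,\eps2^{j/2}).
\end{equation}
Write $\omega=(\omega^i)_{i\le m}$ and $\widehat\omega=(X^i_0,\widehat W^i)_{i\le m}$. The law of $(\widehat\omega,\xi)$ under $\QQ$ is that of $(\omega,\xi)$ under $\PP$. A hat on a functional of $(\omega,\xi)$ means that it is evaluated at $(\widehat\omega,\xi)$. In particular, $V=\widehat{\bar X}$.

For $\varphi$ as in Lemma~\ref{peyre}, acting on $m$ particles, we have $\partial_s\E\varphi(V)=\E_\QQ[D\varphi(V)\varrho y]$. Integrating in $s$ and summing over $j$,
\begin{equation}\label{v}
\E\varphi\Big(\cS\sum_{j\le J}\kappa_j\Big)-\E\varphi(\bar X)=\E[D\varphi(\bar X)v],\qquad v=\sum_{j\le J}\int_0^1v_{j,s}(\omega)\,ds,
\end{equation}
where $v_{j,s}(\widehat\omega)=\E_\QQ[\varrho y\mid\widehat\omega]$. By Lemma~\ref{peyre}, it remains to bound $v$.

\medskip
\emph{Step 3: Comparison with the hatted functionals.} We claim that
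\begin{equation}\label{hat}
\widehat G_j-G_j=O(\eps^2),\qquad y=\widehat\cL\,\widehat\kappa_j+e\quad\text{with }e=O(\eps^2).
\end{equation}
By \eqref{SL} and \eqref{kap}, $V-\bar X=O(\eps)$. Therefore
\[
\widehat K-K=O(\eps^2)+\int_0^\cdot\alpha(t,V_t)\xi_t\,\sigma^0(t,V_t)^{-1}\dot\kappa_t\,dt .
\]
The last integrand is $O(\eps^22^{j/2}\sqrt{j+1})$. Since $F_j$ involves only increments over times at most $2\tau_j$, the integral contributes $O(\eps^22^{-j/2}\sqrt{j+1})$ to $\widehat F_j-F_j$. The projection is $1$-Lipschitz, so the first claim follows.

The process $y$ solves the equation linearized along $V$, with forcing $\kappa_j$. Thus $y=O_*(\eps2^{-j/2})$. Rewriting this equation in terms of $\widehat W$ gives
\begin{equation}\label{y}
y=\widehat\cL(\kappa_j-q),\qquad q=\int_0^\cdot D_x\sigma^0(t,V_t)y_t\,\sigma^0(t,V_t)^{-1}\dot\kappa_t\,dt .
\end{equation}
By \eqref{kap}, $q=O(\eps^2)$. The second claim now follows from the first and \eqref{SL}.

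\medskip
\emph{Step 4: Proof of (i).} Define $\rho_{j,s}$ by $\rho_{j,s}(\widehat\omega,\xi)=\E_\QQ[\varrho\mid\widehat\omega,\xi]$. It satisfies \eqref{rho}. By \eqref{hat},
\begin{equation}\label{four}
v_{j,s}=\E_\xi[(\rho_{j,s}-1)\kappa_j]+\E_\xi[(\rho_{j,s}-1)(\cL\kappa_j-\kappa_j)]+\cL\,\E_\xi\kappa_j+\E_\QQ[\varrho e\mid\widehat\omega=\omega].
\end{equation}
We estimate these terms as vectors over the $m$ particles.

By \eqref{SL}, \eqref{Fj} and \eqref{rho}, the second term is $O(\sqrt m\,\eps2^{j/2}\cdot\sqrt m\,\eps2^{-j/2})=O(m\eps^2)$. The fourth is $O(\sqrt m\,\eps^2)$. Since $\E_\xi\kappa_j=\psi_j\E_\xi(G_j-F_j)$, the third is $O(m\eps^2\ell\,2^{-(J-j)/4})$ by \eqref{clip}. Summed over $j\le J$, these three terms are $O(m\eps^2\ell)$.

For the first term, note that $|\kappa^i_j(t)|\le C2^{-j/2}o_j(K^i,t)$. By the Cauchy--Schwarz inequality,
\[
\sup_t\Big|\sum_{j\le J}(\rho_{j,s}-1)\kappa_j(t)\Big|\le C\Big(\sum_{j\le J}2^{-j}(\rho_{j,s}-1)^2\Big)^{1/2}\Big(\sum_{i\le m}[K^i]_J^2\Big)^{1/2}.
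\]
Each factor is $O(\sqrt m\,\eps\sqrt{J+1})$. Hence $v=O(m\eps^2\ell)$, which proves (i).

\medskip
\emph{Step 5: Proof of (ii).} Here $q=0$ in \eqref{y}. Moreover, $\cL$ acts pathwise as an operator on $L^2(0,T)$ that depends only on $\omega$ and has norm at most $C$. Therefore
\[
v=\cL\sum_{j\le J}\psi_ju_j,\qquad u_j=\int_0^1\E_\QQ[\varrho G_j\mid\widehat\omega=\omega]\,ds .
\]
Write $\varrho G_j=(\varrho-1)G_j+(G_j-\widehat G_j)+\widehat G_j$, and note that $\E_\QQ[\widehat G_j\mid\widehat\omega=\omega]=\E_\xi(G_j-F_j)$. By \eqref{Fj}, \eqref{clip}, \eqref{rho} and \eqref{hat}, the $m$-particle vector $u_j$ is $O_*(m\eps^2)$.

For $j\ge1$, the Fourier multiplier of $\psi_j$ at frequency $\lambda$ is bounded by $C\min(\tau_j|\lambda|,(\tau_j|\lambda|)^{-1})$, and that of $\psi_0$ by $1$. The sum of their squares is bounded. Extend $u_j$ by zero outside $[0,T]$. Plancherel's theorem and the Cauchy--Schwarz inequality give
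\[
\E\|v\|_{L^2}^2\le C\sum_{j\le J}\E\|u_j\|_{L^2}^2\le C\ell\,m^2\eps^4 .
\]

\emph{Step 6: Proof of (iii).} Use a single piece $\kappa_0$, with $\kappa_0(0)=0$ and with $\dot\kappa_0(t)$ the projection of $a(t,\bar X_t)\xi_t$ onto the ball of radius $m^{-1/2}$. The projection error is at most $\sqrt m\,|a\xi|^2$. Hence $K-\kappa_0$ and $\E_\xi\kappa_0$ are $O(\sqrt m\,\eps^2)$. Also $\kappa_0,\dot\kappa_0=O(\eps)$ and $\widehat\kappa_0-\kappa_0=O(\eps^2)$. Thus \eqref{rho}, \eqref{v}, \eqref{y} and \eqref{four} hold with $j=J=0$, and each term of \eqref{four} is $O(m\eps^2)$.
\end{proof}

\begin{definition}
A function $H\in\{U,H_Z\}$ is \emph{tangent} if
\[
A_H(t,x)=D_xH^0(t,x)\,B(t,x)
\]
for some $B$ that is bounded, Lipschitz in $x$ and $\frac12$-H\"older in $t$.
\end{definition}

Cancellation corresponds to $B=0$. At the other extreme, suppose that $P=D_xU^0$ satisfies $PP^\top\ge cI$, and that $P$ and $A_U$ are $\frac12$-H\"older in $t$. Then $U$ is tangent, with $B=P^\top(PP^\top)^{-1}A_U$, whatever its dependence on the measure. For $k=1$ the nondegeneracy condition is simply $\inf|D_xU^0|>0$. Since $H_Z$ is bounded, its tangency requires $A_{H_Z}$ to decay where $D_xH_Z^0$ degenerates.

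\begin{theorem}\label{main}
Let Assumption~\ref{A3} hold, and let $\sigma^0$ have a bounded inverse. The following estimates hold for all $1\le m\le n$.
\begin{enumerate}[(a)]
\item $\D_\infty(X)\le C\ell^2m^2/n^2$. If $\sigma$ does not depend on $\mu$, then $\D_\infty(X)\le Cm^2/n^2$.
\item Suppose that $X_0$ is deterministic, or that it is the sum of a nondegenerate Gaussian vector and an independent random vector. Then
\[
\D_\infty(Y)\le C\frac{m^2}{n^2}\,\ell^2\ \text{ if $U$ is tangent},\qquad
\D_2(Z)\le C\frac{m^2}{n^2}\,\ell^2\ \text{ if $H_Z$ is tangent}.
\]
\item Suppose in addition that $\sigma^0$ does not depend on $x$, as is the case for constant $\sigma$. Then
\[
\D_2(Y)\le C\frac{m^2}{n^2}\,\ell\ \text{ if $U$ is tangent},\qquad
\D_2(Z)\le C\frac{m^2}{n^2}\,\ell\ \text{ if $H_Z$ is tangent}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $H$ be a tangent field, or let $H=x$ and $B=0$. Define $K$ by \eqref{K} with
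\[
a=A_b-D_xb^0B,\qquad\alpha=A_\sigma-D_x\sigma^0B .
\]
The equation of $\zeta$ shows that $\cL K=\zeta+B\xi$. By \eqref{SL}, tangency and Proposition~\ref{expand},
\[
H(t,X^i_t,\theta^n_t)=H^0\big(t,(\cS K^i)_t\big)+O(\sqrt m\,\eps^2).
\]
Over $m$ particles, this error and the error in Lemma~\ref{ghw} contribute at most $Cm^2/n^2$ to the squared distance. Since $H^0$ is Lipschitz in $x$, all assertions follow from Proposition~\ref{core}, provided that $K_0=0$. For the second assertion of (a), take $A_\sigma=0$.

The condition $K_0=0$ holds if $B=0$. It also holds if $X_0$ is deterministic, since then $\xi_0=0$. In the remaining case we may write $X_0=X_{-1}+\lambda(W_0-W_{-1})$ with $\lambda>0$, where $W$ is now a Brownian motion on $[-1,T]$ independent of $X_{-1}$. For $t\in[-1,0)$, set
\[
b^0=0,\qquad\sigma^0=\lambda I,\qquad a=\alpha=0,\qquad B(t,\cdot)=B(0,\cdot),\qquad\xi_t=(1+t)\xi_0 .
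\]
The required bounds on $\xi$ persist, $K_{-1}=0$, and $\cS K$ is unchanged on $[0,T]$. The proof of Proposition~\ref{core} uses no time regularity of $b^0,\sigma^0,a,\alpha$, so it applies on $[-1,T]$.
\end{proof}

Some condition on $X_0$ is needed in the uniform norm. Take $b=f=0$, $\sigma=1$, $U=x+\int v\,\mu(dv)$, and $X_0$ uniform on $\{-1,1\}$. Then $Y^i_0$ lies at a distance of order $n^{-1/2}$ from $\{-1,1\}$, so $\D_\infty(Y)\ge cm/n$.

In the following two examples, $d=k=T=1$, $X_0=0$, $b=0$ and $\sigma=1$. We write $\bar\mu=\int v\,\mu(dv)$ and use the statistic $\phi(x)=x$.

\begin{example}[The logarithm is necessary]\label{exlog}
Let $u$ be smooth, increasing and convex, with $u(x)=e^x$ on $[-2,2]$ and $u''$ compactly supported. Let $g\in C_c^\infty(-1,1)$ satisfy $g(x)=x$ near $0$. Set
\[
h(x,\mu)=u(x)+g(x)\sin\bar\mu,\qquad f=-\tfrac12\big(u''(x)+g''(x)\sin\bar\mu\big).
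\]
Then $U=h$, and Assumptions~\ref{A1} and \ref{A3} hold. The fields $U$ and $H_Z$ are tangent, with $B=ge^{-x}$ and $B=g'e^{-x}$ respectively. In both cases $B'(0)\ne0$. We show that, for $n/m$ larger than a constant,
\begin{equation}\label{lower}
\D_2(Y)\asymp\D_2(Z)\asymp\frac{m^2}{n^2}\log\frac{en}m .
\end{equation}
Theorem~\ref{main}(c) gives the upper bounds.

\emph{Reduction.} Here $\xi=n^{-1}\sum_{j>m}W^j=\eta\beta$, where $\beta$ is a Brownian motion and $\eta^2\in[\frac1{2n},\frac1n]$. Let $\Psi$ be nondecreasing, with bounded first and second derivatives, and equal to $\log$ on $[e^{-2},e^2]$. For either field $H$, the function $\vartheta=\Psi\circ H^0$ is nondecreasing and Lipschitz, and $\vartheta(x)=x$ on $[-2,2]$. Put
\[
\mathbf y^0=(\vartheta(W^i))_{i\le m},\qquad\mathbf y^1=(B(W^i)\beta)_{i\le m}.
\]
By Lemma~\ref{ghw} and Proposition~\ref{expand}, the image under $\Psi$ of the $m$ backward components is within $Cm/n$ of $\mathbf y^0+\eta\mathbf y^1$ in $L^2(dt\otimes d\PP)$. The image of their limit is $\mathbf y^0$. It therefore suffices to prove that
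\begin{equation}\label{goal}
\W^2_{2,L^2}(\PP_{\mathbf y^0+\eta\mathbf y^1},\PP_{\mathbf y^0})\ge c\,\ell\,m^2/n^2 .
\end{equation}

\emph{A test function at each scale.} For dyadic $N$, let $I_l=[l/N,(l+1)/N]$, and let $e_l$ be the $L^2$-normalized Haar function on $I_l$. Let $\bar y_l$ be the mean of a path $y$ over $I_l$, and put $z_l(y)=N\int e_ly\,dt$. The variable $z_l(W)$ has law $\mathcal N(0,\frac1{12})$ and is independent of the past before $I_l$. Choose $\chi\in C_c^\infty(-\frac32,\frac32)$ equal to $1$ on $[-1,1]$, and define
\[
S(\mathbf y)=(Nm)^{-1/2}\sum_{i=1}^m\sum_{l=1}^{N-1}\chi(\bar y^i_{l-1})\big(\cos z_l(y^i)-e^{-1/24}\big).
\]
Let $\Pi_N$ be the orthogonal projection onto the span of the $e_l$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{Slip}
|S(\mathbf y)-S(\mathbf y')|\le CN\|\Pi_N(\mathbf y-\mathbf y')\|_{L^2}+C\sqrt N\,\|\mathbf y-\mathbf y'\|_{L^2}.
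\end{equation}
The means and the coefficients $z_l$ of the components of $\mathbf y^1$ are bounded in $L^4$. Taylor's formula gives
\[
S(\mathbf y^0+\eta\mathbf y^1)=S^0+\eta S^1+R,\qquad\|R\|_2\le C\eta^2\sqrt{Nm},
\]
where $S^0=S(\mathbf y^0)$ and $S^1=DS(\mathbf y^0)\mathbf y^1$. Since $S^1$ is linear in $\beta$, it is centered and uncorrelated with $S^0$.

Replacing $\vartheta$ by the identity changes the $(i,l)$ summand of $S^0$ or $S^1$ only if $W^i$ oscillates by at least $\frac12$ on $I_{l-1}\cup I_l$. This has probability at most $Ce^{-cN}$. After the replacement, the summands of $S^0$ are bounded martingale differences in $l$. By independence across $i$, we obtain $\operatorname{Var}S^0\le C$.

Next, with $t_l=l/N$,
\[
z_l(B(W)\beta)=B'(W_{t_l})\beta_{t_l}z_l(W)+B(W_{t_l})z_l(\beta)+O(N^{-1/2}).
\]
For $z\sim\mathcal N(0,\frac1{12})$ we have $\E\cos z=e^{-1/24}$, $\E\sin z=0$ and $c_0=\E[z\sin z]>0$. Hence, as $N\to\infty$,
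\[
(Nm)^{-1/2}\,\E[S^1\mid\beta]\longrightarrow-c_0\int_0^1\E[B'(W_t)]\,\beta_t\,dt\qquad\text{in }L^2 .
\]
The left side does not depend on $m$, and the limit is nonzero because $B'(0)\neq0$. So $\|S^1\|_2^2\ge cNm$ for large $N$. Write $\operatorname{sd}$ for standard deviation. If $N_0$ is a large constant and $N_0\le N\le n/m$, then $\eta^2Nm\le1$ and
\[
\operatorname{sd}S(\mathbf y^0+\eta\mathbf y^1)-\operatorname{sd}S^0\ge\sqrt{\operatorname{Var}S^0+c\eta^2Nm}-\operatorname{sd}S^0-C\eta^2\sqrt{Nm}\ge c'Nm/n .
\]

\emph{Summing the scales.} Let $\mathbf d$ be the difference of the two paths under any coupling of the laws in \eqref{goal}. The last estimate and \eqref{Slip} give
\[
c\,m^2/n^2\le\E\|\Pi_N\mathbf d\|_{L^2}^2+N^{-1}\E\|\mathbf d\|_{L^2}^2 .
\]
The projections $\Pi_N$ are mutually orthogonal. Summing over dyadic $N\in[N_0,n/m]$ proves \eqref{goal}, and hence \eqref{lower}. Since $\D_\infty(Y)\ge\D_2(Y)$, a factor $\ell$ is also necessary in the uniform norm.
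\end{example}

\begin{example}[Tangency cannot be dropped]\label{exfold}
Take $h=\cos x+\bar\mu$ and $f=\frac12\cos x$. Then $U=h$, and tangency fails only because of the critical points of the cosine. We have
\[
Y^i_t=\cos W^i_t+\frac1n\sum_jW^j_t,\qquad Y_t=\cos W_t\le1 .
\]
For $n\ge2$ and $t\ge\frac12$, the event $\{0\le W^i_t\le n^{-1/4},\ \sum_{j\ne i}W^j_t\ge\sqrt n\}$ has probability at least $cn^{-1/4}$. On this event $Y^i_t\ge1+\frac12n^{-1/2}$. Therefore $\D_2(Y)\ge cm\,n^{-5/4}$.
\end{example}

\section{Weak propagation of chaos}\label{s6}

In this section $\sigma$ may be degenerate. Let $d_{1,1}$ be the integral probability metric defined by the functions $\Psi$ on a normed space whose Fr\'echet derivative is bounded by $1$ and $1$-Lipschitz. It dominates the metric $d_{3,1}$ of \cite{GHW}.

\begin{theorem}\label{weak}
Let Assumption~\ref{A3} hold. For all $1\le m\le n$, on the path space with norm \eqref{norm},
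\[
d_{1,1}\big(\PP_{(X^i,Y^i,Z^{i,i})_{i\le m}},\PP_{(X,Y,Z)}^{\otimes m}\big)\le C\frac mn .
\]
The same bound holds for $\sup_td_{1,1}(\PP_{(Y^i_t)_{i\le m}},\PP_{Y_t}^{\otimes m})+\int_0^Td_{1,1}(\PP_{(Z^{i,i}_t)_{i\le m}},\PP_{Z_t}^{\otimes m})\,dt$.
\end{theorem}

\begin{proof}
Let $\mathbf Q=(X^i,Y^i,Z^{i,i})_{i\le m}$ and $\bar{\mathbf Q}=(\bar X^i,\bar Y^i,\bar Z^i)_{i\le m}$. Lemma~\ref{ghw} and Proposition~\ref{expand} give
\[
\mathbf Q=\bar{\mathbf Q}+\mathbf K+\mathbf e,\qquad\E_\xi\mathbf K=0,\qquad\E\|\mathbf K\|^2\le Cm/n,\qquad\E\|\mathbf e\|^2\le Cm^2/n^2 .
\]
Since $\E[D\Psi(\bar{\mathbf Q})\mathbf K]=0$, we obtain
\[
|\E\Psi(\mathbf Q)-\E\Psi(\bar{\mathbf Q})|\le\E\|\mathbf e\|+\tfrac12\E\|\mathbf K\|^2\le Cm/n .
\]
For the time marginals, apply the same argument at each $t$, and then take the supremum or integrate.
\end{proof}

\begin{example}
Take $d=k=1$, $X_0=0$, $b=f=0$, $\sigma=1$ and $h=\bar\mu$, as in \cite[Example 4.1]{GHW}. Then $Y^i=n^{-1}\sum_jW^j$ and $Y=0$. The test function $\cos(m^{-1/2}\sum_{i\le m}y^i_T)$ has error $1-e^{-mT/(2n)}$. So the order $m/n$ is optimal over the whole range $1\le m\le n$.
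\end{example}

\appendix
\section{Proofs of Lemmas \ref{smooth}, \ref{peyre} and \ref{osc}}

\begin{proof}[Proof of Lemma~\ref{smooth}]
Let $\HH$ consist of the functions $g\in H^r_{\rm loc}(\R^d)$ with $g(0)=0$ and
\[
|g|_\HH^2=\sum_{1\le|\alpha|\le r}\int|\partial^\alpha g|^2(1+|x|)^{-d-1}dx<\infty .
\]
Since $r>d/2+3$, the Sobolev embedding bounds a $C^{2,\gamma}$ norm of $Dg$ on the unit ball around $x$ by $C(1+|x|)^{(d+1)/2}|g|_\HH$. Thus the representer $\phi(x)$ of $g\mapsto g(x)$ is of class $C^3$, and it has polynomial growth together with its derivatives. Moreover,
\[
\Big|\int g\,d(\mu-\theta_t)\Big|\le C|\Delta_t(\mu)|\max_{1\le|\alpha|\le r}\|\partial^\alpha g\|_\infty .
\]
Let $A_F(t,x)$ be the pairing with $\frac{\delta F}{\delta m}(t,x,\theta_t,\cdot)$, normalized to vanish at $0$. Expand $F$ to second order along the segment from $\theta_t$ to $\mu$. Applying the last inequality in $v'$ and then in $v$ bounds the remainder by $C|\Delta_t(\mu)|^2$. Applying it only in $v'$ gives the estimate for $D_\mu F$. The assertions on $A_F$ follow from the formula for the norm of $\HH$.
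\end{proof}

\begin{proof}[Proof of Lemma~\ref{peyre}]
First replace $V,V',v$ by their piecewise linear interpolants on a finite grid, and replace $v$ by $\bar v(V)=\E[v\mid V]$. Put $\nu=\PP_V$ and $\nu_s=(1-s)\nu+s\PP_{V'}$. Then $(\nu_s)$ solves the continuity equation with velocity $w_s=\bar v\,d\nu/d\nu_s$. Since $d\nu/d\nu_s\le(1-s)^{-1}$,
\[
\int\|w_s\|^2d\nu_s\le(1-s)^{-1}\E\|v\|^2 .
\]
In particular, $\int_0^1\int\|w_s\|^{3/2}d\nu_s\,ds<\infty$. The superposition principle \cite[Theorem 8.2.1]{AGS} then provides a random absolutely continuous curve $\gamma$ with $\gamma_s\sim\nu_s$ and $\dot\gamma_s=w_s(\gamma_s)$. By Minkowski's inequality,
\[
(\E\|\gamma_1-\gamma_0\|^2)^{1/2}\le\int_0^1(1-s)^{-1/2}ds\,(\E\|v\|^2)^{1/2}=2(\E\|v\|^2)^{1/2}.
\]
Let the mesh tend to zero and use dominated convergence.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{osc}]
We may take $\delta=1$. The drift contributes at most $C\|\beta\|_{L^2}$ to each $o_j$, so we may assume $\beta=0$. Extend $y$ as a constant outside $[0,T]$.

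Suppose first that $|\gamma|\le1$. For an interval $I$, let $z_I$ be the oscillation of $y$ on $I$ divided by $|I|^{1/2}$. The dimension-free Gaussian tail bound for continuous martingales \cite{KS} gives $\E[e^{cz_I^2}\mid\mathcal F_{\inf I}]\le2$ for a universal $c>0$.

Fix $t_*\in\tau_J\mathbb Z\cap[0,T]$. The points $t_*\pm5\tau_l$, $0\le l\le J$, cut $[t_*-5T,t_*+5T]$ into $2J+1$ intervals. Let $z_l$ be the sum of $z_I$ over the intervals that lie in $[t_*-5\tau_l,t_*+5\tau_l]$ and, if $l<J$, outside the next smaller such interval. For $|t-t_*|\le\tau_J$,
\[
o_j(y,t)\le C\sum_{l=j}^J2^{(j-l)/2}z_l,\qquad\text{and hence}\qquad\sum_{j\le J}o_j(y,t)^2\le C\sum_Iz_I^2 .
\]
Successive conditioning gives $\E\exp(c\sum_Iz_I^2)\le2^{2J+1}$. Summing over the $2^J+1$ choices of $t_*$ yields $\E\exp(c'[y]_J^2)\le C^{J+1}$. Thus $\|[y]_J\|_p\le C_p\sqrt{J+1}$.

In general, put $\Xi=1\vee\sup_t|\gamma_t|$. On $\{\Xi\le2^r\}$, the process $y$ agrees with the martingale whose integrand is $\gamma\mathbf 1_{\{|\gamma|\le2^r\}}$. By H\"older's inequality,
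\[
\|[y]_J\|_p\le C_p\sqrt{J+1}\sum_{r\ge0}2^r\,\PP(\Xi>2^{r-1})^{1/(2p)} .
\]
The series converges because $\Xi$ has moments of all orders.
\end{proof}

\end{document}
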